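\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand\parallel{/\kern-3pt/}
\newcommand\kk{\mathrm{k}}
\newcommand\mm{\mathfrak{m}}
\newcommand\Eu{\mathcal{E}}
\newcommand\Cy{\mathcal{C}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\dist{\operatorname{dist}}

\title[Oriented cycles and cohomology rings]{Oriented cycles and the Hochschild cohomology ring of monomial and truncated quiver algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a structure theorem for the cup product in the Hochschild cohomology of any finite dimensional monomial algebra over any field. The classes given by parallel paths that bound a bigon annihilate the augmentation ideal, and a product of three classes of that ideal depends only on their restrictions to the Nakayama algebras of the oriented cycles. An example shows that three cannot be replaced by two.

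As an application we determine, in every characteristic, the whole cohomology ring of every truncated quiver algebra (TQA) whose quiver is not an oriented cycle, and we classify the TQA's with trivial product. For monomial algebras in characteristic zero we show that the product is trivial in positive degrees if and only if the Euler derivation annihilates all classes of positive degree.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Delta$ be a finite connected quiver and let $\kk$ be a field. A {\sl monomial algebra} is a finite dimensional quotient $A=\kk\Delta/I$ of the path algebra by an ideal generated by paths of length at least two. If $I$ is generated by the set $\Delta_N$ of all paths of length $N$, then $A$ is an $N$-{\sl truncated quiver algebra}, or $N$-TQA.

The Hochschild cohomology $H^*(A,A)$ of a monomial algebra is often very large, and yet most cup products in it vanish. We explain this by lifting cochains to the universal cover of $\Delta$, which is a tree. There the cup product is braided commutative, and repeated braiding moves the two factors apart until their product is zero. For TQA's so few products survive that they can all be listed.

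\subsection{Earlier work}

Ames, Cagliero and Tirao \cite{ACT} constructed comparison morphisms between the bar resolution of a TQA and Bardzell's resolution \cite{Ba}, and derived a formula for the cup product. In characteristic zero they showed that odd classes multiply to zero. They also showed that the product is trivial in positive degrees if $\Delta$ has no oriented cycles, or if $\Delta$ is not a cycle and has neither sinks nor sources. They found a quiver, not a cycle, with non trivial products, and left two problems for later work: to describe the ring for an arbitrary TQA, and to classify the TQA's with trivial product. We know of no published solution of either.

The cohomology groups of TQA's were computed by Locateli \cite{Lo} in characteristic zero and by Xu, Han and Jiang \cite{XHJ} in general. The ring is known when $N=2$ \cite{Ci2} and when $\Delta$ is an oriented cycle \cite{BLM,EH,BIKLZ}.

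For arbitrary monomial algebras, comparison morphisms were constructed by Redondo and Rom\'an \cite{RR}, and the ring modulo nilpotence was studied by Green, Snashall and Solberg \cite{GSS}. The ring of a gentle algebra is computed in \cite{CSSS}. The result closest to ours is due to Artenstein, Letz, Oswald and Solotar \cite{ALOS}, who proved Bustamante's conjecture \cite{Bu}: the product is trivial in positive degrees for every monomial algebra whose quiver has no oriented cycles. As in \cite{ACT}, their proof plays graded commutativity against the supports of the cocycles. We carry that idea to the universal cover, where no hypothesis on $\Delta$ is needed.

Several of our tools are known. For the decomposition of cohomology along conjugacy classes see \cite{HS,CM}. Our expression of products as sums of transfers is modelled on the formula of Siegel and Witherspoon \cite{SW} for group algebras. Braided commutativity is a twisted form of Gerstenhaber's homotopy \cite{Ge}; see \cite{HLL,Ne}. The Nakayama algebras attached to oriented cycles were used by Han \cite{Ha} to compute Hochschild homology.

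\subsection{The main results}

Write $H=H^*(A,A)=\kk\oplus\mm$, where the ideal $\mm$ is the sum of the radical of $H^0$ and of $H^{\ge1}$. A {\sl primitive cycle} is an oriented cycle of positive length that is not a proper power, taken up to rotation. It is {\sl simple} if it repeats no vertex.

Cochains are described by pairs $(\alpha,\pi)$ of parallel paths. Once the common beginning and end of $\alpha$ and $\pi$ are cancelled, there remains either nothing, or a power of a primitive cycle $c$, or two non trivial paths, which we call a {\sl bigon}. Accordingly,
\begin{equation}\label{eq:dec}
H=(\kk\oplus\Eu)\ \oplus\ \bigoplus_c H_c\ \oplus\ B .
\end{equation}
Here $\Eu\simeq H^1(\Delta,\kk)$ consists of the classes of the derivations that multiply each arrow by a scalar. Each $c$ also gives a cyclic Nakayama algebra $\Lambda_c$ and a linear restriction map $\rho_c:H\to H^*(\Lambda_c,\Lambda_c)$. Our first result is the following (Theorem \ref{thm:main}).

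\begin{thm}
Let $A$ be a monomial algebra over any field.
\begin{enumerate}[(i)]
\item $B\mm=0$, and $\kk\oplus\Eu\oplus\bigoplus_cH_c$ is a subalgebra.
\item $\Eu^2=0$, and the action of $\chi\in\Eu$ on $H_c$ depends only on the scalar $\chi(c)$.
\item $H_cH_{c'}\mm=0$ if $c\ne c'$.
\item If $\xi\in\mm$ and $\rho_c(\xi)=0$ for all $c$, then $\xi\mm^2=0$.
\end{enumerate}
\end{thm}

The theorem of \cite{ALOS} is the case in which there is no $c$. One would like to have $H_cH_{c'}=0$ in (iii) and $\xi\mm=0$ in (iv). Both statements are false, as we show in \S\ref{subsec:example}. The example consists of two derivations with non zero product, so the vanishing of products of odd classes does not extend from TQA's to monomial algebras either. In characteristic zero, however, a single derivation decides whether the product is trivial (Theorem \ref{thm:euler}).

We then solve the two problems of \cite{ACT}. The {\sl depth} $d(c)$ of a simple cycle $c$ is the supremum of the lengths of the paths that start on $c$ with an arrow not in $c$, or end on $c$ with an arrow not in $c$. Consider the graded commutative algebra
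\[
S=\kk[u,z,\theta]/(z^N,\ \theta^2,\ \theta z^{N-1}),\qquad \deg u=2,\quad \deg z=0,\quad \deg\theta=1 .
\]
Let $R_c\subset S$ be the subalgebra without unit spanned by those monomials
\begin{equation}\label{eq:Rc}
u^kz^j\quad(k\ge1,\ d(c)\le j\le N-1),\qquad
\theta u^kz^j\quad(k\ge0,\ 0\le j\le N-2)
\end{equation}
for which $kN\equiv j \pmod{|c|}$. The next statement combines Theorem \ref{thm:TQA} and Corollary \ref{cor:TQA}.

\begin{thm}
Let $A$ be an $N$-TQA over any field, and suppose that $\Delta$ is not an oriented cycle. Then, as graded algebras,
\[
\mm\simeq Z\times\prod_{c}R_c ,
\]
where $c$ runs over the simple cycles with $d(c)\le N-2$ and $Z$ has zero multiplication. The product in $H^{\ge1}$ is non trivial if and only if some simple cycle satisfies
\[
d(c)+\max\{2,\gcd(N,|c|)\}\le N .
\]
\end{thm}

The dimensions of the groups $H^n$ are given in \cite{XHJ}, so this determines the ring. For a general monomial algebra we do not obtain generators and relations for the summands $H_c$.

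\section{Preliminaries}

\subsection{Parallel paths and weights}

Paths are written from left to right, and $|\alpha|$ is the length of $\alpha$. Two paths are {\sl parallel} if they have the same origin and the same end. The {\sl weight} of a pair $(\alpha,\pi)$ of parallel paths is the free homotopy class of the closed walk $\alpha\pi^{-1}$ in the graph $\Delta$.

Cancel the longest common beginning of $\alpha$ and $\pi$, and then the longest common end of what is left. This gives a pair $(\alpha',\pi')$ with $\alpha'\pi'^{-1}$ cyclically reduced. If both paths are trivial, the weight is {\sl trivial}. If exactly one is trivial, the weight is $c^m$ for a unique primitive cycle $c$ and a unique integer $m\ne0$, and we call it {\sl cyclic}. If neither is trivial, the weight is a {\sl bigon}. These cases exclude each other, since a free homotopy class determines its cyclically reduced walk up to rotation.

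\subsection{Hochschild cohomology}

Let $A_+$ be the ideal of $A$ generated by the arrows. The ring $H$ is the cohomology of the reduced complex \cite{Ci1}
\[
C^n(A)=\Hom_{\Delta_0^e}\big(A_+^{\otimes^n_{\Delta_0}},A\big),
\]
with the usual differential $\delta$ and cup product. It has a basis of elements $(\alpha;p_1|\dots|p_n)$. Here $\alpha$ and the $p_i$ are paths that are non zero in $A$, $|p_i|\ge1$, and $\alpha$ is parallel to the path $p_1\cdots p_n$ of $\Delta$, which is a vertex if $n=0$. We give this element the weight of $(\alpha,p_1\cdots p_n)$.

The differential preserves weights. Let $H_c$ be the sum of the components of $H$ of weights $c^m$, $m\neq0$, and let $B$ be the sum of those of bigon weight.

A function $\chi:\Delta_1\to\kk$, extended additively to paths, defines a derivation $p\mapsto\chi(p)p$. We denote the derivation and its class again by $\chi$. These classes are the {\sl Euler classes}, and they form the space $\Eu$.

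\begin{lemma}\label{lem:trivial}
The component of $H$ of trivial weight is $\kk\oplus\Eu$, and $\Eu\simeq H^1(\Delta,\kk)$. In particular \eqref{eq:dec} holds and $\Eu^2=0$.
\end{lemma}

\begin{proof}
The weight is trivial if and only if $\alpha=p_1\cdots p_n$. Filter by $|\alpha|$. In the associated graded complex, a path $\alpha$ with $|\alpha|\ge2$ contributes the complex of all its factorizations. This is the augmented cochain complex of the simplex on the inner vertices of $\alpha$, so it is exact. The paths of length at most one give the cellular cochain complex of $\Delta$. Finally, a product of two Euler classes has trivial weight and degree two.
\end{proof}

\section{Cochains on the universal cover}

\subsection{The complexes $C_g$}

Let $T$ be the universal cover of $\Delta$ and let $G$ be its group of deck transformations. Then $T$ is a locally finite directed tree, and $G$ is a free group that acts freely on the vertices with finitely many orbits. The {\sl weight} of $g\in G$ is the class of the projection of a walk from a vertex $x$ to $gx$. Two elements have the same weight if and only if they are conjugate.

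We use the following standard facts. The centralizer of an element $g\neq1$ is infinite cyclic, and commuting is an equivalence relation on $G\setminus\{1\}$. In particular, only $1$ commutes with both of two non commuting elements. If $g$ has cyclic weight $c^m$, then it translates a unique line $\ell_g\subset T$, its {\sl axis}, which is a directed line lying over $\cdots ccc\cdots$. The centralizer of $g$ is the stabilizer of $\ell_g$, and it is generated by a translation of length $|c|$.

Let $\widetilde A$ be the monomial algebra, possibly without unit, whose basis consists of the paths of $T$ with non zero image in $A$. These have length bounded by some $\lambda$. Write $x\unlhd y$ if there is such a path from $x$ to $y$. A {\sl simplex} is a sequence of distinct vertices $x_0\unlhd\dots\unlhd x_n$, and its {\sl path} is the path from $x_0$ to $x_n$. It is a {\sl $g$-simplex} if also $x_0\unlhd gx_n$.

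Let $C^n_g$ be the space of all $\kk$-valued functions on the $g$-simplices $(x_0,\dots,x_n)$, extended by zero to all other sequences. For $f\in C^m_g$, $f'\in C_h^n$ and $w\in G$, define $\delta f\in C_g^{m+1}$, $f\cup f'\in C_{gh}^{m+n}$ and $wf\in C^m_{wgw^{-1}}$ on the corresponding simplices by
\begin{align*}
(\delta f)(x_0,\dots,x_{m+1})&=\textstyle\sum_i(-1)^if(x_0,\dots,\widehat{x_i},\dots,x_{m+1}),\\
(f\cup f')(x_0,\dots,x_{m+n})&=f(x_0,\dots,x_m)\,f'(x_m,\dots,x_{m+n}),\\
(wf)(x_0,\dots,x_m)&=f(w^{-1}x_0,\dots,w^{-1}x_m).
\end{align*}
Regard $f(x_0,\dots,x_m)$ as the coefficient of the path from $x_0$ to $gx_m$. Then $C_g$ is the reduced Hochschild complex of $\widetilde A$ with values in $\widetilde A$, with the right action twisted by $g$. In these terms
\[
(f\cup f')(a_1,\dots,a_{m+n})=f(a_1,\dots,a_m)\;g\big(f'(a_{m+1},\dots,a_{m+n})\big).
\]

Given a basis element $(\alpha;p_1|\dots|p_n)$ of $C(A)$, choose a lift $x_0$ of its origin. The $p_i$ lift to a simplex, and $\alpha$ lifts to a path from $x_0$ to $gx_n$ for a unique $g$. Hence a cochain $F\in C^n(A)$ is the same as a family of cochains $F_g\in C_g^n$ with $wF_g=F_{wgw^{-1}}$. In particular $gF_g=F_g$. The differential acts on each $F_g$ separately, and
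\begin{equation}\label{eq:product}
F\cup F'=\sum_{g,h\in G}F_g\cup F'_h .
\end{equation}
On each simplex only finitely many terms are non zero.

\subsection{Finite cochains and the transfer}

A cochain $f\in C_g$ is {\sl finite} if it has finite support. A product with a finite factor is finite. We write $f\approx f'$ if $f-f'$ is the coboundary of a finite cochain.

The {\sl transfer} of a finite cochain is $\Tr f=\sum_{w\in G}wf\in C(A)$. It commutes with $\delta$. For $F\in C(A)$ we have finite sums
\begin{equation}\label{eq:proj}
\Tr f\cup F=\sum_h\Tr(f\cup F_h),\qquad F\cup \Tr f=\sum_h\Tr(F_h\cup f).
\end{equation}

\subsection{Braiding}

\begin{proposition}\label{prop:braid}
Let $f\in C_g^m$ and $f'\in C_h^n$ be cocycles, where $gh\ne hg$.
\begin{enumerate}[(a)]
\item $f\cup f'$ is finite, and $f\cup f'\approx(-1)^{mn}f'\cup h^{-1}f$.
\item $f\cup f'\approx(gh)^{-j}(g^jf\cup h^jf')$ for all $j\ge0$.
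\item If $f$ or $f'$ is finite, then $f\cup f'\approx0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=(2m+n+1)\lambda$, and let $V$ be the set of vertices $x$ with $\dist(x,gx)\le r$ and $\dist(x,hx)\le r$. This set is finite. Indeed, write $x=wv$ with $v$ in a finite set of orbit representatives. Then $(w^{-1}gw,w^{-1}hw)$ takes finitely many values, and it determines $w$ because $g$ and $h$ have trivial common centralizer.

If $f$ is non zero on a simplex starting at $x_0$, then $\dist(x_0,gx_0)\le(m+1)\lambda$. If $f'$ is non zero on a simplex starting within distance $m\lambda$ of $x_0$, then $\dist(x_0,hx_0)\le r$. Therefore $f\cup f'$ is supported on the finitely many simplices of degree $m+n$ that start in $V$.

\smallskip
(a) We use Gerstenhaber's homotopy, keeping track of its support. For $1\le i\le m$ define $K_i\in C_{gh}^{m+n-1}$ by sending $(a_1,\dots,a_{m+n-1})$ to
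\[
f\big(a_1,\dots,a_{i-1},f'(a_i,\dots,a_{i+n-1}),ha_{i+n},\dots,ha_{m+n-1}\big).
\]
By the previous paragraph $K_i$ is supported on simplices starting in $V$, so it is finite.

Fix $a=(a_1,\dots,a_{m+n})$. For $1\le i\le m+1$ put
\[
b^i=\big(a_1,\dots,a_{i-1},f'(a_i,\dots,a_{i+n-1}),ha_{i+n},\dots,ha_{m+n}\big).
\]
Write the equation $\delta f(b^i)=0$ term by term as $\sum_{j=0}^{m+1}(-1)^j\phi^i_j=0$, and put $S_i=\sum_{j<i}(-1)^j\phi_j^i$. The terms of $\delta K_i(a)$ are numbered $0,\dots,m+n$, and they fall into three groups.
\begin{itemize}
\item The terms $0,\dots,i-1$ add up to $\sum_{j<i}(-1)^j\phi^{i+1}_j$.
\item The terms $i,\dots,i+n-1$ add up to $(-1)^i\phi_i^{i+1}+(-1)^{i+n-1}\phi_i^i$, because $\delta f'=0$.
\item The remaining terms add up to $\sum_{j>i}(-1)^{j+n-1}\phi^i_j$.
\end{itemize}
Thus $\delta K_i(a)=S_{i+1}+(-1)^nS_i$. Now $S_1=(f'\cup h^{-1}f)(a)$ and $S_{m+1}=(-1)^m(f\cup f')(a)$. Telescoping gives
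\[
\delta\sum_{i=1}^m(-1)^{i(n-1)}K_i=(-1)^{mn}f\cup f'-f'\cup h^{-1}f .
\]

(b) The elements $h$ and $h^{-1}gh$ do not commute either. Applying (a) twice we get
\[
f\cup f'\approx h^{-1}f\cup(h^{-1}g^{-1}h)f'=(gh)^{-1}(gf\cup hf').
\]
Since $gf\in C_g$ and $hf'\in C_h$, this can be iterated.

(c) All the products $g^jf\cup h^jf'$ are supported on one finite set of simplices, because $V$ does not depend on $j$. If $f$ is finite, then the support of $g^jf$ misses any given finite set for large $j$. The same holds for $h^jf'$ if $f'$ is finite. So $g^jf\cup h^jf'=0$ for large $j$, and (b) applies.
\end{proof}

\section{Vanishing of products}

Let $W=\{\xi\in\mm:\xi\mm=0\}$.

\begin{lemma}\label{lem:crit}
Let $f\in C_g$ be a finite cocycle.
\begin{enumerate}[(a)]
\item The class of $\Tr f$ annihilates $\Eu$.
\item Let $g\ne1$. Suppose that $\Tr(f\cup f')$ is a coboundary for every $h\neq1$ commuting with $g$ and every cocycle $f'\in C_h$. Then the class of $\Tr f$ lies in $W$. The same is true with $f'\cup f$ in place of $f\cup f'$.
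\end{enumerate}
\end{lemma}

\begin{proof}
The only non zero component of an Euler cocycle $\chi$ is $\chi_1\in C_1^1$. Since $T$ is a tree, $\chi_1=\delta\varphi$ for a function $\varphi$ on the vertices. Hence $f\cup\chi_1=\pm\delta(f\cup\varphi)\approx0$, which gives (a).

The ideal $\mm$ is spanned by $\Eu$ and the classes of the cocycles $F$ with $F_1=0$. So (b) follows from (a), \eqref{eq:proj} and Proposition \ref{prop:braid}(c).
\end{proof}

\subsection{Bigons}

Let $g$ have bigon weight and let $(x_0,\dots,x_n)$ be a $g$-simplex. Consider the paths from $x_0$ to $x_n$ and to $gx_n$. Neither is an initial part of the other, for otherwise the weight would be trivial or cyclic. Hence $n\ge1$, and the two paths separate at a {\sl branch vertex}.

A face that is again a $g$-simplex has the same branch vertex. This is clear for inner faces. If $x_0$ is omitted, then both paths pass through $x_1$. If $x_n$ is omitted, then the two new paths are initial parts of the old ones, and they also separate. We obtain a decomposition of complexes by branch vertices,
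\begin{equation}\label{eq:branch}
C_g=\prod_v C_{g,v},
\end{equation}
and all cochains in $C_{g,v}$ are finite.

\begin{proposition}\label{prop:bigon}
$B\subset W$.
\end{proposition}

\begin{proof}
A cocycle $F$ of bigon weight is the sum of the transfers of its components $F_{g,v}$, where $g\in G$ and $v$ runs over representatives of the orbits of vertices. Finitely many of these are non zero. So it is enough to check the hypothesis of Lemma \ref{lem:crit}(b) for a finite cocycle $f\in C_g$, with $g$ of bigon weight.

The cyclically reduced walk of $g^j$ changes direction $2|j|$ times, while that of a pair of parallel paths changes direction at most twice. Hence $C_{g^j}=0$ for $|j|\ge2$. The same count shows that $g$ is not a proper power. So only $h=g$ and $h=g^{-1}$ have to be considered. In the first case $f\cup f'\in C_{g^2}=0$. In the second, $\Tr(f\cup f')$ has trivial weight and degree at least two, and it is a coboundary by Lemma \ref{lem:trivial}.
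\end{proof}

\subsection{Cocycles off the axis}

\begin{lemma}\label{lem:axis}
Let $g$ have cyclic weight. If there are paths in $T$ from $x$ to $y$ and from $x$ to $gy$, then both meet $\ell_g$.
\end{lemma}

\begin{proof}
Let $p$ be the nearest point projection onto $\ell_g$. If $p(x)\ne p(y)$, the path from $x$ to $y$ meets $\ell_g$. If $p(x)=p(y)$, then $p(x)\ne gp(y)=p(gy)$, so the path from $x$ to $gy$ passes through $p(x)$ and $gp(y)$. This gives directed paths from $x$ to $p(x)$ and from $p(y)$ to $y$, whose concatenation is the path from $x$ to $y$. For the second path, replace $(g,y)$ by $(g^{-1},gy)$.
\end{proof}

Directed paths in $T$ are geodesics. So the part of a path between two vertices of a line lies on that line. For $g$ of cyclic weight, we call a $g$-simplex $(x_0,\dots,x_n)$ {\sl entering} if $x_0\notin\ell_g$ and {\sl leaving} if $x_n\notin\ell_g$.

\begin{proposition}\label{prop:entering}
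Let $F$ be a cocycle of cyclic weight. If all the $F_g$ are supported on entering simplices, or all on leaving simplices, then the class of $F$ lies in $W$.
\end{proposition}

\begin{proof}
We treat the first case; the second is symmetric. The path of an entering simplex reaches $\ell_g$ through a well defined arrow $e$. Write $F_g=\sum_eF_{g,e}$ accordingly. If a face enters through $e$, then so does the whole simplex. Hence the $\delta F_{g,e}$ have disjoint supports, and each $F_{g,e}$ is a finite cocycle. Letting $e$ run over orbit representatives, we see that $F$ is a finite sum of transfers of such cocycles.

Let $h\ne1$ commute with $g$, so that $\ell_h=\ell_g$, and let $f'\in C_h$. Suppose that $f'\cup F_{g,e}$ is non zero on some simplex. By Lemma \ref{lem:axis} the paths of both factors meet $\ell_g$. Their common vertex therefore lies on $\ell_g$, which is impossible because the second factor is entering. So $f'\cup F_{g,e}=0$ and Lemma \ref{lem:crit}(b) applies.
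\end{proof}

\subsection{Triple products}

The group $G$ acts freely by conjugation on the non commuting pairs. Hence the part of \eqref{eq:product} indexed by such pairs is a sum of transfers $\Tr(F_g\cup F'_h)$, one for each orbit. Only finitely many of them are non zero, since there are finitely many orbits of simplices in each degree. The same applies to triples that do not commute pairwise.

\begin{proposition}\label{prop:triple}
Let $F,F',F''$ be cocycles of non trivial weights. Then $F\cup F'\cup F''$ is cohomologous to the sum of the terms $F_{g_1}\cup F'_{g_2}\cup F''_{g_3}$ in which $g_1,g_2,g_3$ commute pairwise.
\end{proposition}

\begin{proof}
Let $g_1,g_2,g_3\ne1$ not commute pairwise, and let $f_1,f_2,f_3$ be the corresponding components. We show that $\Tr(f_1\cup f_2\cup f_3)$ is a coboundary.

Suppose that $g_1$ commutes with $g_2$. Then $g_2$ does not commute with $g_3$, so $f_2\cup f_3$ is finite. Moreover $g_1$ does not commute with $g_2g_3$, so Proposition \ref{prop:braid}(c) applies. The case in which $g_2$ commutes with $g_3$ is symmetric.

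Otherwise $f_1\cup f_2$ and $f_2\cup f_3$ are both finite. Proposition \ref{prop:braid}(c) applies again, unless $g_1g_2$ commutes with $g_3$ and $g_1$ commutes with $g_2g_3$. In that case $g_1g_2g_3$ commutes with $g_1$ and with $g_3$. These two elements do not commute, since $g_1g_2\neq1$ commutes with $g_3$ but not with $g_1$. Hence $g_1g_2g_3=1$. If the total degree is at least two, we conclude by Lemma \ref{lem:trivial}.

If the total degree is at most one, two of the factors have degree zero. Let $f\in C^0_g$ and $f'\in C_h^0$ be cocycles with $gf=f$, $hf'=f'$ and $gh\ne hg$. By Proposition \ref{prop:braid}, $f\cup f'$ is finite and invariant under $gh$, so it is zero. This settles the case in which the two factors are adjacent. If they are $f_1$ and $f_3$, we use
\[
f_1\cup f_2\cup f_3\approx f_2\cup g_2^{-1}f_1\cup f_3
\]
and note that $g_2^{-1}g_1g_2$ does not commute with $g_3=g_2^{-1}(g_2g_1)^{-1}g_2$.
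\end{proof}

\section{The cohomology ring of a monomial algebra}

Let $c$ be a primitive cycle, let $\ell\subset T$ be a line over $c$, and let $G_\ell$ be its stabilizer.

\begin{definition}
The Nakayama algebra $\Lambda_c$ has as quiver the oriented cycle $\ell/G_\ell$, with $|c|$ vertices. A path is zero in $\Lambda_c$ if and only if its image is zero in $A$.
\end{definition}

The universal cover of this quiver is $\ell$. Restricting the components $F_g$, $g\in G_\ell$, to the simplices in $\ell$ gives a morphism of complexes $\rho_c:C(A)\to C(\Lambda_c)$. It preserves the trivial weight and each weight $c^m$, and it kills all other weights. It is surjective in weight $c^m$, because a cochain on $\ell$ can be extended by zero and then translated. An Euler class $\chi$ satisfies $\rho_c(\chi)=0$ if and only if $\chi(c)=0$.

\begin{theorem}\label{thm:main}
Let $A$ be a monomial algebra over any field.
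\begin{enumerate}[(i)]
\item $B\mm=0$, and $\kk\oplus\Eu\oplus\bigoplus_cH_c$ is a subalgebra of $H$.
\item $\Eu^2=0$. For each $c$ there is a linear map $\partial_c:H_c\to H_c$ such that $\chi\xi=\chi(c)\,\partial_c\xi$ for all $\chi\in\Eu$ and $\xi\in H_c$.
\item $H_cH_{c'}\mm=0$ if $c\ne c'$.
\item If $\xi\in\mm$ and $\rho_c(\xi)=0$ for all $c$, then $\xi\mm^2=0$. Hence a product of three or more elements of $\mm$ depends only on their restrictions to the algebras $\Lambda_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first assertion is Proposition \ref{prop:bigon}. Let $F,F'$ be cocycles of trivial or cyclic weights. The commuting pairs in \eqref{eq:product} contribute only trivial or cyclic weights. Let $g,h$ be a non commuting pair such that $gh$ has bigon weight, and put $P=F_g\cup F'_h$. By Proposition \ref{prop:braid}, $P$ is finite and $P\approx(gh)^{-j}P$ for all $j\geq 0$. For large $j$ the two sides involve disjoint sets of branch vertices. Projecting onto the factors of \eqref{eq:branch} that occur in $P$, we get $P\approx0$. So the product has no component in $B$.

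\smallskip
(ii) The first assertion is in Lemma \ref{lem:trivial}. Let $F$ be a cocycle of weight $c^m$. Fix $g$ of this weight and an arrow $e$ of $\ell=\ell_g$. Let $\varepsilon\in C_1^1$ be the finite cocycle equal to $1$ on the paths through $e$ and to $0$ on the others. Since $T$ is a tree,
\[
\chi_1-\chi(c)\sum_{w\in G_\ell}w\varepsilon=\delta\varphi
\]
for some $\varphi\in C_1^0$. The left side is $G_\ell$-invariant and has sum zero along a period of $\ell$, so $\varphi$ is $G_\ell$-invariant. Hence $\sum_{w\in G/G_\ell}w(\varphi\cup F_g)$ is a cochain of $A$. Its coboundary is $\chi\cup F-\chi(c)\Tr(\varepsilon\cup F_g)$. We may therefore put
\begin{equation}\label{eq:partial}
\partial_c[F]=[\Tr(\varepsilon\cup F_g)].
\end{equation}

(iii) Elements of weights $c^m$ and $c'^{m'}$ never commute. So a product in $H_cH_{c'}$ is a sum of transfers of finite cocycles, and it annihilates $\Eu$ by Lemma \ref{lem:crit}(a). It annihilates the classes of non trivial weight by Proposition \ref{prop:triple}.

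\smallskip
(iv) The weight components of $\xi$ satisfy the same hypothesis, so we may assume that $\xi$ has a single weight. If $\xi\in B$ or $\xi\in\Eu$, then $\xi\mm=0$ by (i) and (ii). Let $\xi$ have weight $c^m$. Since $\rho_c$ is surjective on cochains of this weight, $\xi$ has a representative $F$ such that each $F_g$ vanishes on the simplices in $\ell_g$.

Suppose that $f'$ and $f''$ are supported on simplices whose paths meet $\ell_g$. Then
\begin{equation}\label{eq:middle}
f'\cup F_g\cup f''=0,
\end{equation}
because wherever the outer factors are non zero, the middle one is evaluated on a simplex in $\ell_g$. By Lemma \ref{lem:axis} and Proposition \ref{prop:triple}, this gives $\xi'\xi\xi''=0$ whenever $\xi'$ and $\xi''$ have non trivial weights.

It remains to see that $\Eu\xi\mm=0$. Take $f'=\varepsilon$ in \eqref{eq:middle}. Then \eqref{eq:partial} and Lemma \ref{lem:crit}(b) give $\partial_c\xi\in W$, and (ii) completes the proof.
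\end{proof}

\section{Applications}

\subsection{A criterion for triviality}

Let $E\in\Eu$ be the class of the Euler derivation $p\mapsto|p|p$.

\begin{theorem}\label{thm:euler}
Let $A$ be a monomial algebra over a field of characteristic zero. The product in $H^{\ge1}$ is trivial if and only if $E\cdot H^{\ge1}=0$.
\end{theorem}

\begin{proof}
Suppose that $E\cdot H^{\ge1}=0$. By Theorem \ref{thm:main}(i) and (ii), it is enough to show that $\xi\xi'=0$ when $\xi,\xi'\in H^{\ge1}$ are homogeneous and $\xi$ has weight $c^m$. A cochain of this weight changes the length of paths by $m|c|$, so its Gerstenhaber bracket with $E$ is $[E,\xi]=m|c|\,\xi$. The Poisson rule \cite{Ge} gives
\[
0=[\xi,E\xi']=\pm m|c|\,\xi\xi'\pm E\,[\xi,\xi'].
\]
The last term is zero because $[\xi,\xi']\in H^{\ge1}$. Hence $\xi\xi'=0$. The converse is clear.
\end{proof}

\subsection{Truncated quiver algebras}

In this subsection $A=\kk\Delta/(\Delta_N)$ with $N\ge2$, the field is arbitrary, and $\Delta$ is not an oriented cycle. Let $\Delta_i\parallel\Delta_j$ be the set of pairs of parallel paths of lengths $i$ and $j$. We recall three facts.

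\begin{enumerate}[(F1)]
\item $H$ is the cohomology of the complex
\[
{\bf P}^{2k}=\bigoplus_{j<N}\kk\,\Delta_j\parallel\Delta_{kN},\qquad
{\bf P}^{2k+1}=\bigoplus_{j<N}\kk\,\Delta_j\parallel\Delta_{kN+1}.
\]
The differential sends $(\alpha,\pi)$ to $\sum_{a\in\Delta_1}\big((a\alpha,a\pi)-(\alpha a,\pi a)\big)$ in even degrees, and to $\sum_{|p|+|q|=N-1}(p\alpha q,p\pi q)$ in odd degrees. Pairs whose first path has length at least $N$ are zero. See \cite{Lo,XHJ}.

\item The comparison morphism of \cite{ACT} sends $(\alpha,\pi)$ to a combination of elements $(p\alpha q;p_1|\dots|p_n)$ of $C(A)$ with $p_1\cdots p_n=p\pi q$. The induced product is
\[
(\alpha,\pi)\cup(\beta,\tau)=(\alpha\beta,\pi\tau)
\]
if the first factor has even degree. If both degrees are odd, it is a combination of pairs whose first path has length $|\alpha|+|\beta|+N-2$. These formulas and their proofs in \cite{ACT} do not depend on the characteristic; see also \cite{BIKLZ}.

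\item The differential is injective on $\kk\,\Delta_0\parallel\Delta_{kN+1}$ for all $k\ge0$ \cite[Proposition 2]{XHJ}. So the cocycles of odd degree are exactly the combinations of pairs $(\alpha,\pi)$ with $|\alpha|\ge1$.
\end{enumerate}

By (F2) the comparison morphism preserves weights. A pair of cyclic weight lifts to paths from $x$ to $gy$ and to $y$. We call it entering if $x\notin\ell_g$ and leaving if $y\notin\ell_g$. Extending both paths preserves these properties, so Proposition \ref{prop:entering} applies to cocycles in ${\bf P}^*$ as well.

For a primitive cycle $c$ with line $\ell$, let $d(c)$ be the supremum of the lengths of the paths in $T$ that meet $\ell$ only in their first or only in their last vertex. For simple cycles this is the depth defined in the introduction. We have $d(c)\ge1$, since $T\ne\ell$. If $c$ is not simple, two different rotations of $c$ start at the same vertex. The lifts of their infinite powers from a common vertex separate, so $d(c)=\infty$.

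Let $\Cy$ be the set of cycles with $d(c)\le N-2$. They are simple. Since $c\in\Cy$ has finite depth, a path that leaves $c$ never returns to it, and no path joins $c$ to a different primitive cycle.

Fix an arrow $e_c$ in each $c\in\Cy$, and let $kN\equiv j\pmod{|c|}$. For $k\ge1$ and a path $\alpha$ that meets $c$, let $\alpha^+$ be obtained from $\alpha$ by inserting $(kN-j)/|c|$ turns around $c$. Define
\begin{align*}
\omega^c_{k,j}&=\sum_{\alpha\in\Delta_j\text{ meeting }c}(\alpha,\alpha^+)\in{\bf P}^{2k},&&d(c)\le j\le N-1,\\
\eta^c_{k,j}&=\sum_{\alpha\in\Delta_{j+1}\text{ ending with }e_c}(\alpha,\alpha^+)\in{\bf P}^{2k+1},&&0\le j\le N-2.
\end{align*}
For $k=0$ and $0\le j\le N-2$, put $\eta^c_{0,j}=(\alpha,e_c)$, where $\alpha$ is the path along $c$ of length $j+1$ that ends with $e_c$.

\begin{theorem}\label{thm:TQA}
The cochains $\omega^c_{k,j}$ and $\eta^c_{k,j}$ are cocycles. Sending the monomials $u^kz^j$ and $\theta u^kz^j$ of \eqref{eq:Rc} to their classes embeds the graded algebra $\prod_{c\in\Cy}R_c$ in $\mm$. The image has a graded complement $Z$ in $\mm$ with $Z\mm=0$.
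\end{theorem}

\begin{proof}
By (F2) and (F3), the product of two odd classes is zero. The $\eta$'s and the $\omega^c_{k,N-1}$ are cocycles by (F1), and the remaining $\omega$'s are treated in (A). Parts (A) and (B) show that $\mm$ is spanned by $W$, the $\omega$'s and the $\eta$'s. Bigon weights may be ignored there, since $B\subset W$.

\smallskip
\noindent(A) {\sl Even classes.} Let $F\in\kk\,\Delta_j\parallel\Delta_{kN}$ have weight $c^m$, where $c$ is any primitive cycle and $j\le N-2$. Put $s=\min\{j,kN\}$ and fix a line $\ell$ over $c$.

Lift the shorter path of each pair. By Lemma \ref{lem:axis}, this identifies the pairs of this weight and degree with the $G_\ell$-orbits of paths of length $s$ that meet $\ell$. The longer path is recovered by inserting $|m|$ turns. The pairs of the next degree correspond in the same way to paths of length $s+1$. Thus $F$ is an invariant function on the paths of length $s$, vanishing on those that miss $\ell$. By (F1) it is a cocycle if and only if
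\begin{equation}\label{eq:slide}
F(a_0\cdots a_{s-1})=F(a_1\cdots a_s)
\quad\text{whenever $a_0\cdots a_s$ meets $\ell$}.
\end{equation}
For $s=0$ the two arguments are the endpoints of $a_0$.

If $d(c)\le s$, both arguments in \eqref{eq:slide} always meet $\ell$. In this case $k\ge1$, $s=j$ and $c\in\Cy$, and we see that $\omega^c_{k,j}$ is a cocycle.

Now let $F$ be any cocycle. Sliding along $\ell$ by means of \eqref{eq:slide} shows that $F$ takes a single value $\mu$ on all paths that start or end on $\ell$. If $d(c)>s$, some path of length $s+1$ meets $\ell$ only at one end, and \eqref{eq:slide} gives $\mu=0$. Hence $F$ (if $d(c)>s$) or $F-\mu\omega^c_{k,j}$ (if $d(c)\le s$) is supported on entering pairs. Its class lies in $W$ by Proposition \ref{prop:entering}.

Together with (F3), this shows that $\mm$ is spanned by $W$ and by cocycles all of whose first paths have positive length. By (F2), the even classes with $j=N-1$ then lie in $W$ too. So the even part of $\mm$ is spanned by the $\omega$'s modulo $W$.

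\smallskip
\noindent(B) {\sl Odd classes.} By (A), an odd class lies in $W$ as soon as it annihilates all the $\omega$'s. The class $\eta^c_{0,0}$ is an Euler class with value $1$ on $c$ and $0$ on the other cycles of $\Cy$. So Theorem \ref{thm:main}(ii) gives $\chi-\sum_{c\in\Cy}\chi(c)\eta^c_{0,0}\in W$ for all $\chi\in\Eu$.

Let $(\beta,\tau)\in\Delta_{j+1}\parallel\Delta_{kN+1}$ have weight $c^m$, with $0\le j\le N-2$. The path $\beta$ meets $c$. If $c\notin\Cy$, no path joins $c$ to a cycle of $\Cy$, so the pair annihilates the $\omega$'s by (F2). If $c\in\Cy$ and the pair is not contained in $c$, then it is entering or leaving, so its class lies in $W$.

There remain the $|c|$ pairs contained in $c$. The coboundary of a pair of $\Delta_j\parallel\Delta_{kN}$ contained in $c$ is the difference of two consecutive ones, plus entering and leaving pairs. Hence their classes are all congruent to $\eta^c_{k,j}$ modulo $W$.

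\smallskip
\noindent(C) {\sl Products.} Elements attached to different cycles of $\Cy$ multiply to zero, since no path joins the cycles. Fix $c\in\Cy$. A path that meets $c$ has at most $d(c)$ arrows before it reaches $c$, and at most $d(c)$ after it leaves $c$.

Let $j,j'\ge d(c)$. A path $\alpha\beta$ with $|\alpha|=j$ and $|\beta|=j'$ then meets $c$ if and only if both $\alpha$ and $\beta$ do, and in that case their common vertex is on $c$. Similarly, if $|\alpha|\ge d(c)$ and $\beta$ ends with $e_c$, then $\alpha$ ends on $c$ and $\beta$ runs along $c$. So (F2) gives
\[
\omega^c_{k,j}\cup\omega^c_{k',j'}=\omega^c_{k+k',j+j'},\qquad
\omega^c_{k,j}\cup\eta^c_{k',j'}=\eta^c_{k+k',j+j'}
\]
whenever the left sides are defined. The right sides are read as zero if $j+j'\ge N$ and $j+j'\ge N-1$ respectively. This is the multiplication table of $R_c$.

\smallskip
\noindent(D) {\sl Independence.} The Euler classes $\eta^c_{0,0}$ are independent. The other $\omega$'s and $\eta$'s of a given degree have distinct non trivial weights. So it suffices to show that none of them is a coboundary.

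The sum of the coefficients of the pairs contained in $c$ vanishes on coboundaries of odd degree, and it equals $1$ on $\eta^c_{k,j}$. In even degrees there are no non zero coboundaries with $j\le N-2$.

Finally, suppose that $\omega^c_{k,N-1}$ is the coboundary of a cochain of the same weight. This cochain is $\sum_i f_i\,(v_i,\pi_i)$, where the $v_i$, $i\in\mathbb Z/|c|\mathbb Z$, are the vertices of $c$ in order, and $\pi_i$ is the closed path along $c$ of length $(k-1)N+1$ at $v_i$. Comparing coefficients at the paths along $c$ gives $f_i+\dots+f_{i+N-1}=1$ for all $i$. Hence $f_{i+N}=f_i$. As $|c|$ divides $(k-1)N+1$, all the $f_i$ equal one scalar $f$, and $Nf=1$.

Since $\Delta\ne c$, there is also a path of length $N-1$ that runs along $c$ except for its first or its last arrow. It gives $(N-1)f=1$. The two equations are incompatible in every field.

\smallskip
The map is therefore an embedding. By (A) and (B), a graded complement of its image can be chosen inside $W$.
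\end{proof}

For $c\in\Cy$, let $j_c$ be the least multiple of $\gcd(N,|c|)$ with $j_c\ge d(c)$.

\begin{corollary}\label{cor:TQA}
Let $r\ge2$. There is a non zero product of $r$ classes of positive degree if and only if $(r-1)j_c\le N-2$ for some $c\in\Cy$. In particular, the product in $H^{\ge1}$ is non trivial if and only if some simple cycle satisfies $d(c)+\max\{2,\gcd(N,|c|)\}\le N$.
\end{corollary}

\begin{proof}
The congruence $kN\equiv j\pmod{|c|}$ has a solution $k\ge1$ exactly when $\gcd(N,|c|)$ divides $j$. So every even monomial of $R_c$ has $j\ge j_c$. A non zero product of $r$ monomials has at most one odd factor. Hence $(r-1)j_c\le N-2$ or $rj_c\le N-1$, and the second inequality implies the first.

Conversely, if $(r-1)j_c\le N-2$, then $\theta(u^kz^{j_c})^{r-1}$ is a non zero product in $R_c$ for a suitable $k$. For the last assertion, the largest multiple of $\gcd(N,|c|)$ not exceeding $N-2$ is $N-\max\{2,\gcd(N,|c|)\}$.
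\end{proof}

The two classes of quivers with trivial product in \cite{ACT} have $\Cy=\emptyset$. The example with non trivial product given there has a single cycle, with $|c|=d(c)=1$.

\subsection{A product of classes from different cycles}
\label{subsec:example}

Let $\Delta$ have vertices $1,2,3$, arrows $a_1,\dots,a_4$ from $1$ to $2$, loops $x,y$ at $2$, and arrows $b_1,\dots,b_4$ from $2$ to $3$. Let $I$ be generated by all words of length four in $x,y$ and by the paths
\begin{align*}
&a_1b_2,\quad a_2b_1,\quad a_2b_2,\quad a_1wb_1&&\text{for } w\in\{x,\,y,\,yx,\,yxx,\,yyx\},\\
&a_3b_4,\quad a_4b_3,\quad a_4b_4,\quad a_3wb_3&&\text{for } w\in\{x,\,y,\,xy,\,xyy,\,xxy\}.
\end{align*}
Define derivations of $\kk\Delta$, vanishing on the vertices and on the arrows not listed, by
\begin{align*}
D(y)&=yx,& D(a_i)&=a_ix,& D(b_i)&=-xb_i&&(i=3,4),\\
D'(x)&=xy,& D'(a_i)&=a_iy,& D'(b_i)&=-yb_i&&(i=1,2).
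\end{align*}

Both derivations preserve the ideal generated by the words of length four, and both kill the six relations of length two. On the paths $a_1wb_1$ with $w=x,y,yx$, the derivation $D$ replaces $w$ by $0,yx,yxx$ respectively, and $D'$ replaces it by $yx,0,yyx$. Words $w$ of length three go to combinations of words of length four. The second row of relations is symmetric to the first. Hence $D$ and $D'$ are derivations of $A=\kk\Delta/I$.

Their classes lie in $H_x$ and $H_y$ respectively. Since $D(x)=0$ and $D'(y)=0$, both classes are killed by every $\rho_c$.

\begin{proposition}
Over any field, $D\cup D'$ is not a coboundary.
\end{proposition}

\begin{proof}
For $\Phi\in C^2(A)$ and a relation $r=v_1v_2$ or $r=v_1v_2v_3$, with the $v_i$ arrows, put $\Phi[r]=\Phi(v_1,v_2)$ or $\Phi[r]=\Phi(v_1,v_2)v_3+\Phi(v_1v_2,v_3)$. Then $(\delta\psi)[r]$ is the sum of all ways of applying $\psi$ to one arrow of $r$. Likewise $(D\cup D')[r]$ is the sum of all ways of applying $D$ to one arrow and $D'$ to a later one.

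Let $\langle\,,\rangle$ be the bilinear form on $A$ for which the non zero paths are orthonormal. Define
\begin{align*}
L(\Phi)={}&\langle\Phi[a_1xb_1],a_1xyxb_1\rangle+\langle\Phi[a_1yb_1],a_1yxyb_1\rangle\\
&+\sum_{\substack{i,j\in\{1,2\}\\(i,j)\ne(1,1)}}(-1)^{i+j}\,\langle\Phi[a_ib_j],\,a_i(xy+yx)b_j\rangle .
\end{align*}
Define $L'$ in the same way with the indices $3,4$ in place of $1,2$.

For $\psi\in C^1(A)$ put $s_i=\langle\psi(a_i),a_i(xy+yx)\rangle$, $t_j=\langle\psi(b_j),(xy+yx)b_j\rangle$ and $\nu=\langle\psi(x),xyx\rangle+\langle\psi(y),yxy\rangle$. Then
\[
L(\delta\psi)=(s_1+\nu+t_1)-(s_1+t_2)-(s_2+t_1)+(s_2+t_2)=\nu,
\]
and in the same way $L'(\delta\psi)=\nu$. So $L-L'$ vanishes on coboundaries.

Among the ten relations that occur in $L$ and $L'$, the cocycle $D\cup D'$ takes the value $-a_1yxyb_1$ on $a_1yb_1$, the value $a_3xxyb_3=0$ on $a_3xb_3$, and the value zero on the others. Hence $(L-L')(D\cup D')=-1$.
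\end{proof}

Thus $H_xH_y\ne0$, and no factor $\mm$ can be removed from parts (iii) and (iv) of Theorem \ref{thm:main}.

\end{document}
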